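\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\pv}{\mathrm{P.V.}\!}

\begin{document}

\title{A note on infinite stability shifting for the Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a smooth periodic solution of the Muskat problem which shifts between the stable and the unstable regime infinitely many times. It starts as an analytic graph, exists globally, and converges to a flat interface. The interface is analytic at all times but one, and such an exceptional time is unavoidable on a bounded time interval. The proof does not use computer assistance.

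\medskip
\textit{Keywords: Muskat problem, interface, porous media, Rayleigh--Taylor, stability shifting}
\end{abstract}

\section{Introduction}

We consider a two dimensional porous medium filled by two incompressible fluids of equal viscosity, with constant densities $\rho^+$ (the upper fluid) and $\rho^->\rho^+$ (the lower one). When the physical constants are set to one, the velocity, pressure and density satisfy
\[
v=-\nabla p-(0,\rho),\qquad \nabla\cdot v=0,\qquad \pa_t\rho+v\cdot\nabla\rho=0 .
\]
This is the Muskat problem \cite{Mu}. The fluids are separated by a simple regular curve $z=(z^1,z^2)$, which we take to be horizontally periodic: $z(\al+2\pi,t)=z(\al,t)+(2\pi,0)$. We choose the unit of time so that $\rho^--\rho^+=4\pi$, and write
\[
K(x,y)=\frac{\sin x}{\cosh y-\cos x},\qquad \Delta f=f(\al)-f(\beta),\qquad (x,y)^\perp=(-y,x).
\]
The interface then evolves by (see \cite{CCFGL})
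\begin{equation}\label{muskat}
\pa_tz=F(z):=\int_\T K(\Delta z)\,\Delta\pa_\al z\,d\beta=v+b\,\pa_\al z,
\end{equation}
where
\[
v=-\pv\int_\T K(\Delta z)\,\pa_\beta z(\beta)\,d\beta,\qquad b=\pv\int_\T K(\Delta z)\,d\beta .
\]
Here $v$ is the average of the two fluid velocities on the interface. Tangential terms only affect the parametrization, so we call $z$ a solution whenever $(\pa_tz-F(z))\cdot\pa_\al z^\perp=0$.

The Rayleigh--Taylor function is $(\rho^--\rho^+)\pa_\al z^1$. It has the sign of
\[
\sigma=\frac{\pa_\al z^1}{(\pa_\al z^1)^2+(\pa_\al z^2)^2}.
\]
The curve is in the \emph{stable regime} if $\sigma>0$ everywhere, and in the \emph{unstable regime} otherwise. If $\sigma<0$ somewhere, the curve is not a graph.

In Sobolev spaces, the problem for graphs is locally well-posed when the denser fluid is below and ill-posed when it is above \cite{CG}. Global existence is known for several classes of graphs, see for instance \cite{Ca,CL,DLL,MM}. Castro, C\'ordoba, Fefferman, Gancedo and L\'opez-Fern\'andez \cite{CCFGL} proved that a graph can turn over, and it was shown in \cite{CCFG} that it may later cease to be $C^4$. Shi \cite{Sh1,Sh2} proved that sufficiently smooth solutions are analytic away from their vertical tangents, and studied their regularity near those points.

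Repeated changes of regime were found by C\'ordoba, G\'omez-Serrano and Zlato\v{s}. They obtained the pattern unstable $\to$ stable $\to$ unstable in \cite{CGZ1}. In \cite{CGZ2} they gave a computer-assisted proof of the pattern stable $\to$ unstable $\to$ stable, and they also constructed a solution with four shifts. These solutions are analytic and are defined on a short time interval.

An analytic solution can shift only finitely many times on a compact time interval (Proposition \ref{finite}). Since the solution becomes analytic during each stable phase, one might expect the same of all smooth solutions. Our main result, Theorem \ref{main}, shows that this is false, even for global solutions which start from an analytic graph and converge to equilibrium.

The note is organized as follows. In Section \ref{S2} we state three lemmas and deduce the theorem from them. Section \ref{S3} contains the estimates in complex domains and the proofs of two of the lemmas. The remaining one is proved in Section \ref{S4}. The appendix gives the version of the Cauchy--Kowalewski theorem that we use.

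\section{The main result}\label{S2}

\begin{theorem}\label{main}
There exist $T>0$, a decreasing sequence $t_n\to0$, and a $C^\infty$ periodic solution $z$ of the Muskat problem on the time interval $[-T,\infty)$ with the following properties.
\begin{enumerate}
\item The solution is in the stable regime for $t$ near $-T$ and for all large $t$. As a graph, it converges exponentially fast in $C^1$ to a flat interface.
\item The curve $z(\cdot,t_n)$ is in the stable regime when $n$ is even, and it is not a graph when $n$ is odd.
\item The curve $z(\cdot,t)$ is analytic for every $t\ne0$, and $z(\cdot,0)$ is analytic on $\T\setminus\{0\}$.
\end{enumerate}
\end{theorem}

As in \cite{CCFGL,CGZ2}, we study the Taylor expansion of a solution at a vertical tangent. In our case the reciprocal of the slope, at height $y$ and time $t$, will look like $y^2(t+y^2)$. The interface thus recovers at $t=0$, but afterwards it remains extremely close to vertical at height $0$. The fluid carries the interface through this height, so the regime at a small time $t>0$ is decided by the shape of $z(\cdot,0)$ at distance about $t$ from the vertical point. We make this shape oscillate infinitely often, by an iteration modeled on Borel's lemma.

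The resulting curve cannot be analytic at the vertical point. However, along the trajectory of that point we have $\sigma\sim t^3$, so there the equation is smoothing both forward and backward from $t=0$. This lets us solve it in complex domains which pinch at one point when $t=0$. The idea of using pinching domains is due to \cite{CCFG}.

We need some notation. A curve with $z(\al+P)=z(\al)+(2\pi,0)$ is \emph{$A$-admissible} on a set $\Omega\subset\mathbb C$ if
\[
|\im z|+|\pa z|+|\pa^2z|\le A,\qquad |\cosh\Delta z^2-\cos\Delta z^1|\ge A^{-1}\min\{|\al-\beta|,1\}^2
\]
for $\al,\beta\in\Omega$ with $|\re(\al-\beta)|\le P/2$. In this section $P=2\pi$. A real curve $z_0$ which is holomorphic and admissible in a strip generates a unique analytic solution for small $|t|$. This solution depends continuously on $z_0$, and its time of existence depends only on $A$ and the strip (see \cite[Theorem 5.1]{CCFGL} or the appendix). We translate the parameter so that
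\begin{equation}\label{shifted}
\pa_tz=F(z)-b(0,t)\,\pa_\al z .
\end{equation}
The point $z(0,t)$ then moves with the velocity $v$.

If $\pa_\al z_0^2(0)>0$, then near $z_0(0)$ the interface has the form $\{(\xi(y,t),z_0^2(0)+y)\}$. The function
\[
h=\pa_y\xi
\]
has the sign of $\sigma$. We let $J_n(z_0)$ be the Taylor polynomial of degree $n$ of $h$ at $(y,t)=(0,0)$, and we let $V(z_0)=v^2(0,0)$. Throughout, $N=20$.

\begin{lemma}\label{base}
There is a family of curves, holomorphic and uniformly admissible in a fixed strip, which for arbitrarily small $T_*>0$ contains a curve $z_*$ with the following properties.
\begin{enumerate}
\item We have $\pa_\al z_*^1>0$ on $\T\setminus\{0\}$, $\pa_\al z_*^2(0)>0$, $V(z_*)\neq0$, and
\[
J_{N-1}(z_*)=y^2\big(c_*t+Q_*(y,t)\big),
\]
where $c_*>0$ and $Q_*$ is a positive definite quadratic form. The derivative $DJ_{N-1}(z_*)$ is onto.
\item The solution with data $z_*$ exists and is stable for all $t>0$. As a graph, it converges to a constant in $H^{7/4}(\T)$.
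\item This solution has $\sigma(0,t)<0$ for $t\in(-T_*,0)$, and it is stable for all $t<-T_*$ close enough to $-T_*$.
\end{enumerate}
\end{lemma}

Fix $c_0\in(0,\frac1{10})$ such that the above strip contains a neighborhood of
\[
D=\{x+i\lambda|\sin(x/2)|:\ x\in\R,\ |\lambda|\le c_0\}.
\]
Let $\mathcal E$ be the space of entire $2\pi$-periodic maps which send $\R$ to $\R^2$. For $u\in\mathcal E$, let $\|u\|_n$ be the supremum over $|\lambda|<c_0$ of the $H^n$ norms of $u$ on the contours $x+i\lambda|\sin(x/2)|$. These norms do not control the radius of analyticity at $\al=0$.

\begin{lemma}\label{pinch}
Let $n\ge N$, and let $z_*$ be any real curve which is holomorphic and $A$-admissible in a neighborhood of $D$. There are $T_0,C>0$, depending only on $n$, $A$ and the neighborhood, such that the following holds.

Let $\omega_*(t)$ be the value of $\sigma(0,t)$ for the solution with data $z_*$. Suppose that $J_2(z_*)=0$ and that $\omega_*(t)/t^3$ extends to a positive continuous function on $[-T',T']$, where $T'\le T_0$. Then there is $\epsilon>0$ such that every $z_0\in z_*+\mathcal E$ with $\|z_0-z_*\|_n<\epsilon$ and $J_2(z_0)=0$ generates an analytic solution of \eqref{shifted} on $[-T',T']$. Any two such solutions satisfy
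\begin{equation}\label{lip}
\|z(t)-z_*\|_{H^n(\T)}\le C,\qquad \|z(t)-\tilde z(t)\|_{H^{n-1}(\T)}\le C\|z_0-\tilde z_0\|_n,
\end{equation}
and $z(\cdot,t)$ is holomorphic and $C$-admissible in the strip
\begin{equation}\label{strip}
|\im\al|<\frac{c_0}4\int_0^t\omega_*(t')\,dt'.
\end{equation}
\end{lemma}

Now let $z_*$ be from Lemma \ref{base}, and let $\cM_N$ be the set of $z_0\in z_*+\mathcal E$ with $J_{N-1}(z_0)=J_{N-1}(z_*)$ and $\|z_0-z_*\|_N<\epsilon$. For these curves $\pa_\al z_0^1$ vanishes to order exactly four at $0$. If $\epsilon$ is small, it is therefore positive elsewhere, and also $V(z_0)\ne0$. Moreover,
\[
t^{-3}h(t\eta,t)=c_*\eta^2+t\eta^2Q_*(\eta,1)+\sum_{j\ge N}t^{j-3}h_j(\eta,1),
\]
where $h_j$ is the homogeneous part of degree $j$ of $h$. For small $t$ this function is convex in $\eta$ on a fixed interval $|\eta|\le\eta_0$, and it has a unique minimum point $\eta(t)=O(t)$ there. Put $\mu(t)=h(t\eta(t),t)=\sum_{n\ge N}\mu_nt^n$. Then
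\begin{equation}\label{mu}
\mu_n=\frac1{n!}\pa_t^nh(0,0)+\big(\text{a polynomial in the coefficients of }h_N,\dots,h_{n-1}\big).
\end{equation}
For small $t>0$ we have $h\ge\mu(t)$ when $|y|\le\eta_0t$, and $h\ge cy^4-C|y|^N>0$ when $|y|\ge\eta_0t$ is small. On the rest of the curve $\sigma>0$ by continuity. Hence, for each $z_0\in\cM_N$,
\begin{equation}\label{sign}
\min_\T\pa_\al z^1(\cdot,t)\ \text{ has the sign of }\mu(t)\text{ for all small enough }t>0.
\end{equation}
We use \eqref{mu} to define $\mu_n$ also outside $\cM_N$, and set
\[
\Phi_n=\big(J_{N-1}-J_{N-1}(z_*),\,\mu_N,\dots,\mu_{n-1}\big),\qquad \cM_n=\{z_0\in\cM_N:\Phi_n(z_0)=0\}.
\]

\begin{lemma}\label{dense}
Let $n\ge N$ and $z_0\in\cM_n$, and assume that $D\Phi_n(z_0)$ is onto. For each $c\in\R$ there are curves $\tilde z_0\in\cM_n$, with $\|\tilde z_0-z_0\|_{n+1}$ arbitrarily small, such that $\mu_n(\tilde z_0)=c$ and $D\Phi_{n+1}(\tilde z_0)$ is onto.
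\end{lemma}

We also use two known facts about periodic graphs. The equation defines a local semiflow on $H^{7/4}(\T)$, and its solutions are analytic for positive times \cite[Theorem 1.1]{MM}. Small data in $H^{7/4}(\T)$ with zero mean give global solutions which decay exponentially in that space \cite[Theorem 4.1]{MW}. Consequently, the set $\mathcal G$ of graphs whose solution is global and converges to a constant is open in $H^{7/4}(\T)$, and the convergence is exponential.

\begin{proof}[Proof of Theorem \ref{main}]
Take $T_0$ from Lemma \ref{pinch} for $n=N$ and the family in Lemma \ref{base}, and choose $z_*$ with $T_*<T_0$. By Lemma \ref{base}, $\omega_*(t)/t^3$ is positive on $(-T_*,T_*)$, its value at $0$ being $c_*V^2/\pa_\al z_*^2(0)$. So Lemma \ref{pinch} applies with any $T'\in[T_*/2,T_*)$.

By \eqref{strip}, the resulting solutions continue backward from $-T'$ for a time which does not depend on $T'$. If $T'$ is close to $T_*$, they all reach a time $-T<-T_*$ at which the solution with data $z_*$ is stable. By \eqref{lip}, \eqref{strip} and the three lines theorem, they depend uniformly continuously on $z_0$ on all of $[-T,T']$. We fix $\epsilon$ so small that these solutions, and their limits, are stable at $t=-T$ and are graphs in $\mathcal G$ for $t\in[T'/2,T']$.

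We construct curves $z_n\in\cM_n$, $n\ge N$, with $D\Phi_n(z_n)$ onto, starting from $z_N=z_*$. Given $z_n$, Lemma \ref{dense} provides $\hat z_n\in\cM_n$ with $\mu_n(\hat z_n)=(-1)^n$. By \eqref{sign}, there is $t_n\in(0,\min\{T',1/n\})$, smaller than the previously chosen times, at which the solution with data $\hat z_n$ satisfies
\[
(-1)^n\min_\T\pa_\al z^1(\cdot,t_n)=:2\gamma_n>0.
\]
We now use \eqref{lip}, and we also apply Lemma \ref{pinch} with index $n$ and with $\hat z_n$ in place of $z_*$. This gives $\epsilon_n,\tau_n,C_n>0$ such that all solutions with data $z_0\in\cM_N$ and $\|z_0-\hat z_n\|_n<\epsilon_n$ satisfy
\begin{equation}\label{keep}
(-1)^n\min_\T\pa_\al z^1(\cdot,t_n)\ge\gamma_n,\qquad \sup_{|t|\le\tau_n}\|z(t)-z_*\|_{H^n(\T)}\le C_n.
\end{equation}
Finally, Lemma \ref{dense} applied to $\hat z_n$ with $c=0$ gives $z_{n+1}\in\cM_{n+1}$.

Both changes made at stage $n$ can be arbitrarily small in $\|\cdot\|_{n+1}$. We may therefore arrange that $(z_k)$ is Cauchy in every norm $\|\cdot\|_n$, and that $\|z_k-\hat z_n\|_n<\epsilon_n$ for all $k>n$. By \eqref{lip}, the corresponding solutions converge to a solution $z$ of \eqref{shifted} on $[-T,T']$, and $z$ satisfies \eqref{keep} for every $n$. The first inequality in \eqref{keep} is property 2.

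By \eqref{strip}, $z$ is analytic for $t\ne0$, and $z(\cdot,0)$ is holomorphic in the interior of $D$. The second inequality in \eqref{keep}, the equation and Lemma \ref{kernel} below show that for each $k$ the solution is $C^k$ in $(\al,t)$ near $t=0$. Hence it is $C^\infty$. Since $z(\cdot,T'/2)\in\mathcal G$, it continues as a global analytic graph which converges exponentially to a constant. We pass smoothly to the graph parametrization during $[T'/2,T']$.
\end{proof}

We next show that the exceptional time in property 3 cannot be removed.

\begin{proposition}\label{finite}
Suppose that a solution of \eqref{muskat} is holomorphic and uniformly admissible in a fixed strip, for all $t$ in a compact interval $I$. Then its unstable times form a finite union of points and intervals.
\end{proposition}

\begin{proof}
The solution is analytic in $(\al,t)$ near $\T\times I$ (see the appendix). The set $\{(\al,t)\in\T\times I:\pa_\al z^1\le0\}$ is compact and semianalytic, so it has finitely many connected components \cite{BM}. Each of them projects onto a point or an interval.
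\end{proof}

Our construction does not prescribe the times $t_n$, and they accumulate from the right. We do not know whether the shifting times of a smooth periodic solution can form an infinite increasing sequence.

\section{Technical details of the perturbation argument}\label{S3}

\subsection{Estimates on complex contours}

Let $P\ge2\pi$, and let $w:\R\to(0,2]$ be $P$-periodic and $1$-Lipschitz. For $0<c\le1$ put $\Gamma_\lambda=\{x+i\lambda w(x)\}$ and $\Omega_c=\bigcup_{|\lambda|<c}\Gamma_\lambda$. For $P$-periodic holomorphic functions on $\Omega_c$ put
\[
\|f\|_{n,c}=\sup_{|\lambda|<c}\sum_{j\le n}\|\pa^jf\|_{L^2(\Gamma_\lambda)} .
\]
All integrals are over one period. Apply Cauchy's estimate, in its area mean form, on the discs of radius $(c-c')w(x)/4$ centered on $\Gamma_\lambda$. Integrating in $x$ gives
\begin{equation}\label{cauchy}
\|w\,\pa f\|_{L^2(\Gamma_\lambda)}\le\frac{C}{c-c'}\|f\|_{0,c}\qquad(|\lambda|<c'<c).
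\end{equation}
Let $\mathcal C(\zeta)=\frac{2\pi}P\cot\frac{\pi\zeta}P$ and
\[
\cH f(\al)=\int_{\Gamma_\lambda}\mathcal C(\al-\beta)\big(f(\beta)-f(\al)\big)d\beta\qquad(\al\in\Gamma_\lambda).
\]
This operator commutes with $\pa$, and it is uniformly bounded on $L^2(\Gamma_\lambda)$ because the Cauchy integral on Lipschitz graphs is \cite{CMM}. When $P=2\pi$ we have $\cH\pa=2\pi\Lambda$, where $\Lambda=(-\pa^2)^{1/2}$. For admissible $z$ we define $F(z)$ on $\Gamma_\lambda$ by integrating over $\Gamma_\lambda$. The integrands of $\cH f$ and $F(z)$ have removable singularities at $\beta=\al$, so both functions are holomorphic in $\Omega_c$.

\begin{lemma}\label{kernel}
Let $n\ge8$, and let $z$ be $A$-admissible, either on $\Gamma=\R$, or holomorphic on $\Omega_c\supset\Gamma=\Gamma_\lambda$.
\begin{enumerate}
\item We have
\begin{equation}\label{principal}
\pa^nF(z)=(b-\sigma\cH)\pa^{n+1}z+R_n,\qquad
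\|R_n\|_{L^2}+\|F(z)\|_{H^{n-1}}+\|b\|_{C^1}+\|\sigma\|_{C^1}\le C
\end{equation}
on $\Gamma$. For given $A$ and $n$, the constant is polynomial in $P$ and $\|\pa z\|_{H^{n-1}(\Gamma)}$. The four bounded quantities depend holomorphically on $z\in H^n$.
\item Let $n\ge16$ and $\Gamma=\R$. The space-time derivatives $\pa^\gamma z(\cdot,0)$, $1\le|\gamma|\le n$, of a solution of \eqref{muskat} are holomorphic $L^2$-valued functions of its data in $H^n$, with bounds of the same kind. For $7\le|\gamma|\le n$, the same holds for
\[
R_\gamma=\pa^\gamma\pa_tz-(b-\sigma\cH)\pa^\gamma\pa_\al z .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta=\al-\beta$. For small $|\zeta|$ write $\Delta z=\zeta a$. Admissibility keeps $(a^1)^2+(a^2)^2$ away from zero, so $\zeta^{j+1}\nabla^jK(\zeta a)$ is holomorphic in $(\zeta,a)$ with bounded derivatives. For the other $\zeta$, the functions $\nabla^jK(\Delta z)$ are bounded. Hence $K_1=K(\Delta z)-\sigma(\al)\mathcal C(\zeta)$ and its first derivatives are bounded. We have $b=\int K_1\,d\beta$ and
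\[
\int K(\Delta z)\,\Delta\pa f\,d\beta=(b-\sigma\cH)\pa f+\int\pa_\beta K_1\,f(\beta)\,d\beta .
\]
Under the integral sign $\pa$ acts as $\pa_\al+\pa_\beta$, which commutes with $\Delta$. So $\pa^nF$ is the above expression with $f=\pa^nz$, plus terms of the form
\[
\int\nabla^jK(\Delta z)\,\Delta\pa^{k_0}z\cdots\Delta\pa^{k_j}z\,d\beta,\qquad j\ge1,\quad k_0\ge\dots\ge k_j\ge1,\quad \sum_i k_i=n+1 .
\]
Here $k_0\le n$, and $k_1+2\le n-1$ as soon as $n\ge7$. Thus the product of all factors other than $\Delta\pa^{k_0}z$ equals $g(\al)\mathcal C(\zeta)+O(1)$ with $g$ bounded. This bounds $R_n$ for $n\ge7$. The case $n-1$, together with the boundedness of the integrand of $F$, bounds $\|F\|_{H^{n-1}}$. All these expressions are locally bounded and holomorphic along complex lines, hence holomorphic in $z$.

The same computation controls $R_\gamma$, for $|\gamma|=k\ge7$, by the $L^2$ norms of the space-time derivatives of orders $1,\dots,k$. Those of order at most $7$ are controlled by the $H^{16}$ norm, by repeated use of $F:H^{k}\to H^{k-1}$. Part 2 follows by induction on $|\gamma|$ and, for fixed $|\gamma|$, on the number of time derivatives.
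\end{proof}

The kernel of $e^{-r\Lambda}$ is $P_r(\zeta)=\frac1{2\pi}\frac{\sinh r}{\cosh r-\cos\zeta}$, and $\cosh r-\cos\zeta=2\sin\frac{\zeta+ir}2\sin\frac{\zeta-ir}2$. So if $r$ is bounded, $|\re\zeta|\le\pi$ and $|\im\zeta|\le\frac14(|\re\zeta|+r)$, then
\begin{equation}\label{poisson}
|P_r(\zeta)|\le CP_r(\re\zeta),\qquad|\pa^jP_r(\zeta)|\le C_j(|\re\zeta|+r)^{-1-j}.
\end{equation}

\subsection{Proof of Lemma \ref{pinch}}

We treat $t\ge0$. Reversing time changes the signs of $G$ and of $\sigma(0,t)$ below, so the same proof works for $t\le0$. Put
\[
G(z)=F(z)-b(0)\,\pa z+\sigma(0)\,\cH\pa z .
\]
Then \eqref{shifted} is the equation
\begin{equation}\label{frozen}
\pa_tz+\omega(t)\,\cH\pa z=G(z)
\end{equation}
with $\omega(t)=\sigma(0,t)$. We first solve \eqref{frozen} for a given continuous $\omega$ with $|\omega-\omega_*|\le\omega_*/2$.

At time $t$ we use the norms $\|\cdot\|_{n,c}$, $c\le c_0$, associated with
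\[
w_t(x)=|\sin(x/2)|+\rho+\frac12\int_0^t\omega_* .
\]
Here $\rho>0$ is so small that $\|z_0-z_*\|_{n,c_0}<2\epsilon$ at $t=0$. No constant will depend on $\rho$. If $T_0$, $\rho$ and $R>0$ are small, then $z_*+u$ is uniformly admissible on $\Omega_c$ whenever $\|u\|_{n,c}\le2R$. By \eqref{principal},
\[
\pa^nG(z)=(b-b(0))\,\pa^{n+1}z-(\sigma-\sigma(0))\,\pa\cH\pa^nz+R_n .
\]
Both coefficients are $O(w_t)$, so \eqref{cauchy} gives $\|G(z_*+u)\|_{n,c'}\le C/(c-c')$. Since $G$ is holomorphic, its derivative satisfies a bound of the same form for $\|u\|_{n,c}\le R$. All this also holds with $n-1$ in place of $n$.

The linear part of \eqref{frozen} has the propagator $U(t,t')=e^{-r\Lambda}$, with $r=2\pi\int_{t'}^t\omega\ge w_t-w_{t'}$. If $\al\in\Gamma_\lambda$ at time $t$ and $\beta\in\Gamma_\lambda$ at time $t'$, then $|\im(\al-\beta)|\le c_0(|\re(\al-\beta)|+r)$. Hence $\int_{\Gamma_\lambda}P_r(\al-\beta)f(\beta)\,d\beta$ is the holomorphic continuation of $U(t,t')f$. By \eqref{poisson} and Young's inequality, $U(t,t')$ is uniformly bounded from the spaces at time $t'$ to those at time $t$.

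Lemma \ref{CK}, with $N_t(u)=G(z_*+u)-\omega\cH\pa z_*$, now gives a solution $z^\omega$ on $[0,T']$ with $\|z^\omega-z_*\|_{n,c_0/2}\le R$, provided $T_0$ is small. A solution $\tilde z^{\tilde\omega}$ with other data and coefficient solves \eqref{frozen} with the extra force $(\omega-\tilde\omega)\cH\pa\tilde z^{\tilde\omega}$. The last part of Lemma \ref{CK}, with index $n-1$ and with $\rho$ small, gives
\begin{equation}\label{diff}
\sup_t\|z^\omega-\tilde z^{\tilde\omega}\|_{H^{n-1}(\T)}\le C\|z_0-\tilde z_0\|_n+CT_0\|\omega-\tilde\omega\|_{L^\infty}.
\end{equation}
By uniqueness in thin strips, $z^\omega$ does not depend on $\rho$. For the same reason, the choice $(z_0,\omega)=(z_*,\omega_*)$ returns the Muskat solution with data $z_*$.

It remains to find a fixed point of the map $\mathcal S$ which sends $\omega$ to the function $\sigma(0,\cdot)$ of $z^\omega$. By \eqref{diff}, $\mathcal S$ has Lipschitz constant at most $\frac12$ in $L^\infty$ if $T_0$ is small. We need an invariant set.

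Let $z_3$ be the cubic Taylor polynomial in $t$ of the local analytic solution of \eqref{shifted} with data $z_0$. Since $J_2(z_0)=0$, that solution has $\sigma(0,t)=\gamma(z_0)t^3+O(t^4)$. Thus $z_3$ is also the cubic Taylor polynomial of the formal solution of $\pa_tz=G(z)$. For $8\le k\le n$, the map $G:H^k\to H^{k-1}$ has bounded derivatives of each order near $z_*$. Hence $\gamma$ is continuous on $H^n$, and both $z_3$ and $z^\omega$ satisfy $\pa_tz-G(z)=O(t^3)$ in $H^{n-4}$, uniformly in $z_0$ and $\omega$. We insert the bound for their difference into its equation four times, each time gaining a power of $t$ and losing a derivative. This gives $z^\omega-z_3=O(t^4)$ in $H^{n-7}$, so
\[
\mathcal S\omega(t)=\gamma(z_0)t^3+O(t^4)
\]
uniformly. Since $\gamma(z_*)>0$, there is $t_0\in(0,T')$ such that $|\mathcal S\omega-\omega_*|\le\omega_*/2$ on $[0,t_0]$ for all small $\epsilon$.

Let $\eta=\frac12\min_{[t_0,T']}\omega_*$. By \eqref{diff}, $\|\mathcal S\omega-\omega_*\|_{L^\infty}\le C\epsilon+\frac12\|\omega-\omega_*\|_{L^\infty}$. So if $C\epsilon\le\eta/2$, then $\mathcal S$ preserves the set
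\[
\{\omega:\ |\omega-\omega_*|\le\min\{\omega_*/2,\eta\}\}.
\]
Its fixed point gives a solution of \eqref{shifted}, which is analytic because $\rho>0$. The bounds \eqref{lip} follow from the above and \eqref{diff}, and \eqref{strip} follows from the definition of $w_t$. \qed

\subsection{Proof of Lemma \ref{dense}}

The function $h$ does not depend on the parametrization, so we may use \eqref{muskat}. By Lemma \ref{kernel}, the values at $(0,0)$ of all derivatives of $z$ of order at most $n$ are smooth functions of $z_0\in H^{n+1}(\T)$. Hence so is $\Phi_n$. The same is true of $R_\gamma(0)$ for $|\gamma|=n$, because
\[
\pa_\al R_\gamma=R_{\gamma+(1,0)}-(\pa_\al b-\pa_\al\sigma\,\cH)\pa^\gamma\pa_\al z
\]
is a smooth $L^2$-valued function on $H^{n+1}$.

Restrict to data with $\pa_\al z_0^1(0)=0$. At the origin, and modulo smooth functions on $H^{n+1}$, we may then replace each $\pa_t$ by $b\,\pa_\al$ in derivatives of order $n+1$. Now $h=\pa_\al z^1/\pa_\al z^2$, the time derivative at fixed $y$ is $\pa_t-(\pa_tz^2/\pa_\al z^2)\pa_\al$, and $\pa_tz^2=v^2+b\,\pa_\al z^2$. Therefore \eqref{mu} becomes
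\begin{equation}\label{top}
\mu_n(z_0)=\frac{(-V)^n}{n!\,(\pa_\al z_0^2(0))^{n+1}}\,\pa_\al^{n+1}z_0^1(0)+\Psi_n(z_0).
\end{equation}
Here $\Psi_n$ and the nonzero coefficient are smooth on $H^{n+1}$.

Define $u_\ell\in\mathcal E$ by
\[
u_\ell(\al)=\Big(\frac{\sin^{n+1}\al}{(n+1)!}\,e^{-(1-\cos\al)/\ell^2},\,0\Big).
\]
On $D$ we have $\re(1-\cos\al)\ge\sin^2(\re\al/2)$. Thus $\|u_\ell\|_{n+1}=O(\ell^{1/2})$, while $\pa^{n+1}u_\ell^1(0)=1$.

Since $\mathcal E$ is dense in $H^{n+1}$, it has a finite dimensional subspace on which $D\Phi_n(z_0)$ is bijective. For $a$ in any bounded interval and small $\ell$, the implicit function theorem gives $e(a,\ell)$ in this subspace such that
\[
\tilde z_0=z_0+au_\ell+e(a,\ell)\in\cM_n .
\]
Moreover, $e$ is continuous in $a$ and tends to zero uniformly as $\ell\to0$. By \eqref{top}, $\mu_n(\tilde z_0)$ converges uniformly to a nonconstant affine function of $a$. If the interval is large enough, $\mu_n(\tilde z_0)$ therefore takes the value $c$ for all small $\ell$.

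The map $D\Phi_n(\tilde z_0)$ is onto by continuity. As $\ell'\to0$, we have $D\Phi_n(\tilde z_0)u_{\ell'}\to0$, whereas $D\mu_n(\tilde z_0)u_{\ell'}$ has a nonzero limit by \eqref{top}. Hence $D\Phi_{n+1}(\tilde z_0)$ is onto. \qed

\section{Construction of the reference solution}\label{S4}

We prove Lemma \ref{base} by perturbing an explicit global solution which has two long, almost vertical walls. We move the walls slightly apart. Small perturbations of the walls then obey a linear system, through which we can prescribe $J_N$.

\subsection{An explicit solution and its stability}

For $r>0$ let $q=\tanh r$, $\kappa=\sech r$ and $d=(1-\kappa^2\sin^2\theta)^{1/2}$. Define $Z=(X,Y)$, with $X(0)=0$, by
\[
(\cos X,\sin X)=\frac{(\cos\theta,\,q\sin\theta)}d,\qquad(\cosh Y,\sinh Y)=\frac{(1,\,\kappa\sin\theta)}d .
\]
This is the curve $\sinh y=\sin x/\sinh r$. The addition formulas give
\begin{equation}\label{exact}
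\pa_\theta Z=\frac{(q,\kappa\cos\theta)}{d^2},\qquad\cosh\Delta Y-\cos\Delta X=\frac{1-\cos(\theta-\theta')}{d(\theta)d(\theta')},\qquad K(\Delta Z)=q\cot\frac{\theta-\theta'}2 .
\end{equation}
Hence $b=0$ and $F(Z)=-2\pi q\Lambda(Z-(\theta,0))$. With $\zeta=e^{i(\theta+ir)}$ we have
\[
X-\theta=-\im\log(1+\zeta^2),\qquad Y=\log\Big|\frac{1-i\zeta}{1+i\zeta}\Big|,
\]
so $\pa_rZ=-\Lambda(Z-(\theta,0))$. Therefore $Z$ solves \eqref{muskat} if $r'=2\pi\tanh r$. To our knowledge, this solution goes back to Jacquard and S\'eguier \cite{JS}; see also \cite{Ho}.

Fix $r_1$ so large that the curve with $r=r_1$ lies in $\mathcal G$. Let $r(0)=e^{-L}$ with $L$ large, and let $T_1\le CL$ be the time at which $r=r_1$. Until $L$ is fixed in Section \ref{S45}, constants do not depend on $L$.

Let $s$ be the arclength of $Z$, so that $ds=d\theta/d$. Its period is $P\le CL$. We have $\pa_sZ=(q/d,\kappa\cos X)$ and
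\[
\pa_s\sin\theta=d^2\cos X,\qquad\pa_s\cos X=-\sin\theta\,(1-\kappa^2\cos^2X),\qquad\pa_s\log d=-\kappa^2\sin\theta\cos X .
\]
So $(\sin\theta,\cos X,d,q/d)$ is a bounded solution of a polynomial system. It extends holomorphically, with uniform bounds, to a fixed strip in $s$, where $\pa_s\log d$ is also bounded. Put $\nu=(-\kappa\cos\theta,q)=d\,\pa_sZ^\perp$. At fixed $\theta$,
\[
\pa_tZ=2\pi q\kappa\sin\theta\,\frac{(\kappa\cos\theta,-q)}{d^2},\qquad\frac{\pa_t\nu}d=2\pi\frac qd(\kappa q\cos\theta,\kappa^2),
\]
and both are bounded in that strip.

On the real line, $|\theta-\theta'|\ge c\max\{d(\theta),d(\theta')\}\min\{|s-s'|,1\}$. By \eqref{exact},
\[
\cosh\Delta Y-\cos\Delta X\ge c\min\{|s-s'|,1\}^2\cosh\Delta Y\qquad(|s-s'|\le P/2).
\]
This bound persists, in modulus, in a thin strip $|\im s|<c_1$ and under perturbations of $Z$ which are small in $C^1$ there.

We look for solutions $z=Z+m\nu$. Let $\|m\|_c$ be the norm $\|dm\|_{8,c}$ in the variable $s$, with $w\equiv1$. It depends on $t$.

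\begin{lemma}\label{stab}
If $c_1$ is small, there is $C_1$ such that the following holds for large $L$. If $\|m_0\|_{c_1}\le L^{-C_1}$, there is an analytic solution $z=Z+m\nu$ on $[0,T_1]$ with $m(0)=m_0$ and $\|m(t)\|_{c_1/2}\le CL\|m_0\|_{c_1}$.
\end{lemma}

\begin{proof}
The equation is $\pa_tm=\mathcal N_t(m)$, where
\[
d\,\mathcal N_t(m)=\frac{(F(z)-\pa_tZ-m\,\pa_t\nu)\cdot\pa_sz^\perp}{1+dm\,\pa_sZ\cdot\pa_s^2Z^\perp}
\]
and $F$ is computed in the parameter $s$. By Lemma \ref{kernel} and \eqref{cauchy}, $\mathcal N_t$ is holomorphic on a ball of fixed radius for $\|\cdot\|_c$, and $\|\mathcal N_t(m)\|_{c'}\le L^C/(c-c')$ there. Also $\mathcal N_t(0)=0$.

We compute the linearization. Let $E=\log(\cosh y-\cos x)$, so that $\pa_xE=K$. The identity $\pv\int\nabla E(\Delta z)\cdot\pa_\beta z\,d\beta=0$ gives $\pv\int\nabla E(\Delta z)\,\pa_\beta z^2\,d\beta=v^\perp$. The equation can thus be written as
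\[
\pa_tz\cdot\pa_\al z^\perp=-\pa_\al\int E(\Delta z)\,\pa_\beta z^2\,d\beta .
\]
Vary $z$ in a direction $u$, and let $m=u\cdot\pa_\al z^\perp$. The variation of the left side is $\pa_tm+\pa_\al(\pa_tz\cdot u^\perp)$. After one integration by parts, that of the right side is
\[
\pa_\al\Big(v\cdot u^\perp-\pv\int K(\Delta z)\,m(\beta)\,d\beta\Big).
\]
For $z=Z$ we have $\pa_tZ=v$ and $\nu\cdot\pa_\theta Z^\perp=1$. So \eqref{exact} gives $D\mathcal N_t(0)=-2\pi q\Lambda$, with $\Lambda$ acting in $\theta$. The propagator is $U(t,t')=e^{-\bar r\Lambda}$, where $\bar r=r(t)-r(t')$.

We claim that $U(t,t')$ has norm at most $CL$. The line $\im s=\lambda$ corresponds to a graph $\im\theta=g(\re\theta,r)$ of slope $O(\lambda)$, on which $|d|$ is comparable to $d(\re\theta)$. Since $\pa_s\pa_rs=-\kappa^2q\sin^2\theta/d^2=O(1/|d|)$, we have $\im\pa_rs=O(\lambda/|d|)$, and so $\pa_rg=O(\lambda)$. Thus, for small $c_1$, \eqref{poisson} applies to $\theta-\theta'$ when $\theta$ and $\theta'$ lie on these graphs at times $t$ and $t'$.

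The norm $\|m\|_c$ is equivalent to the supremum over $\lambda$ of $\sum_{j\le8}\|d^{1+j}\pa_\theta^jm\|_{L^2(ds)}$. Let $x=\re\theta$, $x'=\re\theta'$ and $d_0=d(x,t)$. If $\bar r\ge d_0/4$, we put all derivatives on the kernel. Otherwise we do so only for $|x-x'|\ge d_0/4$, and integrate by parts on the remaining arc. On that arc $d(x',t')$ is comparable to $d_0$, because $|\pa_\theta d|,|\pa_rd|\le1$ on the real line. Since $\|m\|_{L^1(d\theta)}\le CL^{1/2}\|m\|_c$, and the boundary terms are controlled by Sobolev's inequality, we get
\[
d_0^{1+j}|\pa^jUm(\theta)|\le CL^{1/2}\|m\|_c+C\int P_{\bar r}(x-x')\,|d^{1+j}\pa^jm|(\theta')\,dx'.
\]
The integral is over the remaining arc only. Young's inequality proves the claim.

On the ball $\|m\|_c\le R$, Cauchy's estimates bound the derivative of $\mathcal N_t-D\mathcal N_t(0)$ by $L^CR/(c-c')$. So Lemma \ref{CK} applies with $R=CL\|m_0\|_{c_1}$ if $C_1$ is large.
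\end{proof}

Any analytic solution with the same initial curve can be written locally in time as $Z+m\nu$. By uniqueness for the equation of $m$, it describes the same interfaces.

\subsection{The initial curves}

Let $\delta=L^{-C_2}$, with $C_2$ a large constant, and let $\ep=e^{-\sqrt L}$. Let $\varphi$ range over a bounded set in a fixed finite dimensional space of trigonometric polynomials, and let $\bar\varphi$ be its mean. At $t=0$ put
\[
\psi=-\delta\cos X+\ep\Big(\int_0^\theta\varphi-\bar\varphi X-e_0-e_1\sin X\Big),\qquad m_0=-\frac{\psi}{\kappa\cos\theta},
\]
where $e_0,e_1$ are chosen so that $\psi(\pm\pi/2)=0$. Then $dm_0=-\psi/(\kappa\cos X)$. The zeros of $\cos X$ are zeros of $\psi$, and $|\pa_s\cos X|\ge\frac12$ at real points where $|\cos X|\le\frac12$. So $dm_0=O(\delta)$ in a thin strip, and Lemma \ref{stab} applies. We have $z^1(\theta,0)=X+\psi$, hence
\begin{equation}\label{data}
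\pa_\theta z^1(\theta,0)=(1+O(\delta))\,\pa_\theta X+\ep\varphi .
\end{equation}

\begin{lemma}\label{split}
On $[0,T_1]$ we have $\pa_\theta z^1=f^0+\ep f$, where $f(\cdot,0)=\varphi$ and both $f^0$ and $f$ solve
\begin{equation}\label{linear}
\pa_tf=\pa_\theta\Big(Bf-\pv\int K(\Delta z)f(\theta')\,d\theta'\Big),\qquad B\,\pa_\theta z=\pa_tz-v .
\end{equation}
For $|\im s|<c_1/8$ they satisfy $|f^0|\le C\pa_\theta X(\re\theta)$ and $|f|\le C$. For real $\theta$, uniformly as $L\to\infty$,
\[
f^0=(1+o(1))\,\pa_\theta X,\qquad f=U(t,0)\varphi+o(1),\qquad|v^1|\le L^C(q/d+\ep).
\]
\end{lemma}

\begin{proof}
Differentiating $\pa_tz^1=v^1+B\pa_\theta z^1$ shows that $\pa_\theta z^1$ solves \eqref{linear}. Write this equation as $\pa_tf=-2\pi q\Lambda f+\mathcal Bf$. By Lemma \ref{stab} and the holomorphic dependence on $m$, for $|\im s|,|\im s'|<c_1/3$ we have
\[
|B/d|\le\delta L^C,\qquad|K(\Delta z)-K(\Delta Z)|\le\frac{\delta L^Ce^{-|\re\Delta Y|}}{\min\{|s-s'|,1\}} .
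\]
For $W=1$ and for $W=\pa_\theta X$, use the norms $\sup_{|\im s|<c}|f|/W(\re\theta)$, $c\le c_1/4$. Both weights are positive solutions of the unperturbed equation. So by \eqref{poisson}, $U$ is uniformly bounded in these norms.

In the variable $s$, the weight for the density $df$ is $dW$, which is $\sech Y$ or $q\cosh Y$. Its ratio at two points is at most $e^{|\Delta Y|}$, and the decay of the kernel absorbs this factor. To estimate $\mathcal Bf$ for $|\im s|<c'$, move the contour to $\im s'=(c+c')/2$. Differentiate the resulting half residue and the term $Bf$ by Cauchy's estimate, and differentiate the kernel in the remaining integral. This shows that $\mathcal B$ has norm at most $\delta L^C/(c-c')$ from index $c$ to index $c'$.

If $C_2$ is large, Lemma \ref{CK} gives the solutions whose data are the two terms in \eqref{data}, with the weights $\pa_\theta X$ and $1$. They differ from the unperturbed solutions by $O(\delta L^C)$ in these norms. By uniqueness, $f^0+\ep f=\pa_\theta z^1$. The same kernel estimate, applied to $v^1=-\pv\int K\,\pa_\theta z^1$, gives the last bound.
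\end{proof}

\subsection{The motion of the walls}

Call a quantity \emph{negligible} if it is $O(\ep^c)$ for some $c>0$. This property survives multiplication by powers of $L$, and so by powers of $1/\delta$. Let $\bar t$ be the time at which $q=\ep^{1/2}$, and let $R=\frac18\log(1/\ep)$.

For $t\le\bar t$ and $|Y|\le2R+1$, the quantity $q/d=q\cosh Y$ is negligible. So in $|y|\le2R$ the interface consists of two walls $x=\xi_j(y,t)$. The first, where $|\theta|<\pi/2$, is traversed upward, and the second downward. On both, $y-\operatorname{artanh}\sin\theta$ and its $s$-derivatives are negligible. By Lemma \ref{split}, $\pa_y\xi_j$, its $y$-derivatives, and $\pa_t\xi_j=v^1-v^2\pa_y\xi_j$ are negligible. It follows that $\xi_1+\delta$ and $\xi_2-\pi-\delta$ are negligible.

Write $f\,d\theta=f_j\,dy$ on the walls. Then $\pa_y^if_j=O(e^{-|y|})$ for each $i$. Equation \eqref{linear} for the form $f\,d\theta$ is invariant under reparametrization, and $B=-v^2$ in the parameter $y$. For points with $|y|\le R$, the integrals in \eqref{linear} and in $v^2$ split into three parts.
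\begin{itemize}
\item On the same wall, $(y-y')K$ and its derivatives are negligible.
\item Outside $|y'|\le2R$, the kernel and its derivatives are $O(e^{-R})$.
\item On the opposite wall, up to an error which is negligible with its derivatives, the kernel is $k(y-y')$ for points of the first wall and $-k(y-y')$ for points of the second. Here
\[
k(y)=\frac{\sin2\delta}{\cosh y+\cos2\delta},\qquad\int_\R k=4\delta .
\]
\end{itemize}
In particular, $v^2-4\delta$ is negligible. Cut off $f_j$ smoothly between $|y|=R-1$ and $|y|=R$. Up to negligible errors in $L^2(\R)$, the resulting functions solve
\begin{equation}\label{walls}
\pa_t\bar f_1=\pa_y(-4\delta\bar f_1+k*\bar f_2),\qquad\pa_t\bar f_2=\pa_y(-4\delta\bar f_2+k*\bar f_1)
\end{equation}
with the data
\[
\bar f_1(y,0)=\varphi(\vartheta)\sech y,\qquad\bar f_2(y,0)=-\varphi(\pi-\vartheta)\sech y,\qquad\vartheta=\arcsin\tanh y.
\]
Since $k$ is even, \eqref{walls} preserves all Sobolev norms. By Duhamel's formula and interpolation,
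\begin{equation}\label{close0}
f_1-\bar f_1\quad\text{is negligible in }L^\infty([-2,2]\times[0,\bar t]),
\end{equation}
where $\bar f$ is the exact solution. Note that each derivative of $\bar f_1(y,t/\delta)$ is bounded uniformly in $y$, $t$ and $L$.

For $t\le1$, both $z^2(0,0)$ and the contribution of $f^0$ to $h$ are $O(e^{-L})$. Hence $h-\ep\bar f_1=O(\ep^{1+c})$ on $[-1,1]\times[0,1]$. Each derivative of $h$ is bounded there by a power of $L$, by Lemma \ref{kernel} applied at each time in the parameter $s$. Interpolating with a derivative of sufficiently high order, we find that
\begin{equation}\label{close1}
\ep^{-1}h-\bar f_1\quad\text{is negligible in }C^{N+1}([-1,1]\times[0,1]).
\end{equation}

\subsection{Prescribing the Taylor polynomial}

Let $\cJ_L(\varphi)$ be the Taylor polynomial of degree $N$ of $\ep^{-1}h(y,t/\delta)$. We have $k/\delta\to k_0=\sech^2(y/2)$ in $L^1$. So by \eqref{close1}, $\cJ_L$ converges uniformly to a linear map $\cJ$. It is given by the Taylor polynomial of $\bar f_1$ when $4\delta$ and $k$ in \eqref{walls} are replaced by $4$ and $k_0$.

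The convergence is in $C^1$. Indeed, $m_0$ is affine in $\ep\varphi$, so Lemma \ref{kernel} and Cauchy's estimates give $D^2\cJ_L=O(\ep L^C)$. Define
\[
Q_{\tau,a}(y,t)=y^2\big(\tau t+t^2+(y-at)^2\big)+t^N .
\]

\begin{lemma}\label{jets}
The map $\cJ$ sends the trigonometric polynomials onto the polynomials of degree at most $N$. There is a trigonometric polynomial $\varphi_*$, positive on $\T\setminus\{0\}$, with $\cJ(\varphi_*)=Q_{0,4}$.
\end{lemma}

\begin{proof}
After the substitution $y\mapsto y+4t$, the coefficients of $\cJ(\varphi)$ are nonzero multiples of the local quantities $\pa_y^i\bar f_1(0,0)$, $i\le N$, and of the nonlocal quantities
\[
\big(\pa^{i+j}k_0^{*j}*\bar f_l\big)(0,0),\qquad j\ge1,\quad i+j\le N .
\]
Here $l=1$ for even $j$ and $l=2$ for odd $j$. The kernels have integral zero. Their Fourier transforms are multiples of $\zeta^{i+j}(\zeta/\sinh\pi\zeta)^j$, and these are linearly independent because they decay at different rates. So each nontrivial linear combination of the nonlocal quantities equals $\int_\T g\varphi\,d\theta$ for a continuous $g$ which changes sign.

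Consider the values of the nonlocal quantities on smooth $\varphi\ge0$ which vanish near $0$. They form a convex cone which lies in no half-space, so they fill the whole space. The local quantities can be prescribed freely through the Taylor polynomial of $\varphi$ at $0$. Thus $\cJ$ is onto on smooth functions, and by density on trigonometric polynomials.

Since $Q_{0,4}(y,0)=y^4$, there is a smooth $\varphi$ which is positive on $\T\setminus\{0\}$ and has the required local quantities. Adding a nonnegative function as above, we obtain $\cJ(\varphi)=Q_{0,4}$. Now approximate $\varphi$ in $C^{N+1}$ by a trigonometric polynomial, and correct the small error in $\cJ$ by surjectivity. Positivity persists, because the Taylor polynomial at $0$ is unchanged and begins with $\theta^4$.
\end{proof}

Restrict $\varphi$ to $\varphi_*+\mathcal V$, where $\mathcal V$ is a space of trigonometric polynomials on which $\cJ$ is bijective. If $c_2>0$ is small and $L$ is large, the inverse function theorem gives functions $\varphi_{\tau,a}$ near $\varphi_*$ with
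\[
\cJ_L(\varphi_{\tau,a})=Q_{\tau,a},\qquad0\le\tau\le c_2,\quad|a-4|\le c_2 .
\]
They are continuous in $(\tau,a)$, and $D\cJ_L(\varphi_{\tau,a})$ is invertible. The corresponding initial curves form the family in Lemma \ref{base}.

\subsection{Proof of Lemma \ref{base}}\label{S45}

We first show that $\pa_\theta z^1>0$ on $\T\times[0,T_1]$, except at the origin. For small $|y|$ and small $t\ge0$, we have $Q_{\tau,a}\ge c(|y|+t)^N$. We consider four regions.
\begin{itemize}
\item Let $t\le1$. By \eqref{close1}, $\ep^{-1}h(y,t)=Q_{\tau,a}(y,\delta t)+O((|y|+\delta t)^{N+1})$, uniformly in $L$. So there is $y_1>0$, independent of $L$ and $c_2$, such that $h>0$ for $|y|\le y_1$ and $(y,t)\ne(0,0)$.
\item Let $1\le t\le\bar t$ and $|y|\le y_1$ on the first wall. The Taylor polynomial of $\bar f_1(y,t/\delta)$ differs negligibly from $Q_{\tau,a}$, and $\delta\bar t\to0$. After decreasing $y_1$, \eqref{close0} gives $f_1\ge c\delta^N$. Also $f^0>0$.
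\item On the rest of the curve, for $t\le\bar t$, Lemma \ref{split} gives $f=\varphi_{\tau,a}+o(1)$. This is positive if $c_2$ is small and $L$ is large. Again $f^0>0$.
\item For $t\ge\bar t$, Lemma \ref{split} gives $\pa_\theta z^1\ge q/2-C\ep\ge\ep^{1/2}/2-C\ep>0$.
\end{itemize}
By Lemma \ref{stab}, $z(\cdot,T_1)$ converges in $C^3$ to the curve with $r=r_1$ as $L\to\infty$. We now fix $L$ so large that $z(\cdot,T_1)\in\mathcal G$ and $|V/\delta-4|<c_2/2$ for the whole family. Since
\[
J_{N-1}=\ep y^2\big(\tau\delta t+\delta^2t^2+(y-a\delta t)^2\big),
\]
properties 1 and 2 hold whenever $\tau>0$.

It remains to choose $a$ so that property 3 holds. The family is compact, so its solutions are uniformly analytic on a fixed time interval around $0$. We parametrize them by \eqref{shifted}. As $\tau\to0$,
\begin{align*}
H(y,t)&:=\ep^{-1}\tau^{-4}h(\tau y,\tau t/\delta)\longrightarrow y^2\big(t+t^2+(y-at)^2\big),\\
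\bar y(t)&:=\tau^{-1}\big(z^2(0,\tau t/\delta)-z^2(0,0)\big)\longrightarrow A(a)\,t,
\end{align*}
in $C^4$ on compact sets and uniformly in $a$. Here $A(a)$ is the value of $V/\delta$ for $\tau=0$.

At $(-a,-1)$, the limit of $H$ satisfies $H=\pa_yH=0$, $\pa_y^2H>0$ and $\pa_tH<0$. So for small $\tau$ there is a unique nearby point $(y_a,t_a)$ with $H=\pa_yH=0$, and it is continuous in $a$. The difference $y_a-\bar y(t_a)$ tends to $A(a)-a$, which has opposite signs at $a=4\pm c_2$. We choose $a=a(\tau)$ with $y_a=\bar y(t_a)$, and put $T_*=-\tau t_a/\delta$. Note that $T_*\to0$ as $\tau\to0$.

With this choice $A(a)-a\to0$. Thus $t^{-3}H(\bar y(t),t)-a^2(1+t)\to0$ in $C^1([-2,0])$. The only zero of $t^{-3}H(\bar y(t),t)$ in this interval is therefore $t_a$, and so $\sigma(0,t)<0$ on $(-T_*,0)$.

Finally, let the rescaled time $t<t_a$ be close to $t_a$. In a small fixed neighborhood of $y=-a$ we have $H>0$, because $\pa_y^2H>0$ and $\pa_tH<0$ there. Outside this neighborhood, $t+t^2+(y-at)^2\ge c(t^2+y^2)$, and hence
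\[
Q_{\tau,a}(\tau y,\tau t)\ge c(|\tau y|+|\tau t|)^N .
\]
This dominates the Taylor remainder as long as $|\tau y|$ is below a constant independent of $\tau$. On the rest of the curve, $\pa_\al z^1$ is bounded below at time $0$ uniformly in $\tau$, so it stays positive for times of order $\tau$. This proves property 3. \qed

\appendix
\section{A Cauchy--Kowalewski lemma}

The following is a version of the Nirenberg--Nishida theorem \cite{Ni} with a propagator and time-dependent spaces. The proof uses weighted norms in the manner of Caflisch \cite{Cf}. The norms $\|\cdot\|_c$, $0<c\le\bar c$, belong to any of the scales of holomorphic functions used above. They increase with $c$ and may depend on $t$. All functions are jointly continuous in space and time inside their domains.

\begin{lemma}\label{CK}
For $0\le t'\le t\le T$, let $U(t,t')$ be linear, with norm at most $M$ from the space of index $c$ at time $t'$ to that at time $t$. Let $N_t$ be holomorphic maps such that
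\[
\|N_t(u)\|_{c'}\le\frac{M'R}{c-c'},\qquad\|DN_t(u)\tilde u\|_{c'}\le\frac{M'\|\tilde u\|_c}{c-c'}\qquad\text{for }\|u\|_c\le R,\ c'<c\le\bar c .
\]
If $MM'T\le\bar c/256$ and $\|f(t)\|_{\bar c}\le R/2$, then
\[
u(t)=f(t)+\int_0^tU(t,t')N_{t'}(u(t'))\,dt'
\]
has a solution with $\|u(t)\|_{\bar c/2}\le R$. Any two solutions with this bound, for arbitrary $f$ and $\tilde f$, satisfy
\[
\sup_t\|u-\tilde u\|_{\bar c/4}\le2\sup_t\|f-\tilde f\|_{\bar c/2}.
\]
\end{lemma}

\begin{proof}
Let $a=\bar c/(8T)$, so that $MM'/a\le1/32$. Let $\varrho(c,t)=3\bar c/4-c-at$ and $B=8M'R\,\bar c^{-1/2}$. Consider the set of $g$ with $\|g(t)\|_c\le B\varrho(c,t)^{-1/2}$ whenever $\varrho(c,t)>0$. For $\tau\le t$ put
\[
u_\tau(t)=f(t)+\int_0^\tau U(t,t')g(t')\,dt'.
\]
If $\varrho(c,\tau)>0$, then $\|u_\tau(t)\|_c\le R/2+2MB\bar c^{1/2}/a\le R$. Define
\[
\mathcal Tg(t)=N_t(u_t(t))=N_t(f(t))+\int_0^tDN_t(u_\tau(t))\,U(t,\tau)g(\tau)\,d\tau .
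\]
The first term has norm at most $4M'R/\bar c\le\frac12B\varrho^{-1/2}$. In the integral we use the intermediate index $c+\varrho(c,\tau)/2$, which gives the bound $6MM'a^{-1}B\varrho(c,t)^{-1/2}$. So $\mathcal T$ preserves our set.

With the intermediate index $c+\varrho(c,t)/2$, we see that $\mathcal T$ has Lipschitz constant at most $4MM'/a\le\frac18$ for the norm $\sup\varrho^2\|g(t)\|_c$. The set is complete for this norm, and the fixed point gives the solution.

For the last claim, iterate the equation for $u-\tilde u$, and use $j$ equal steps from $\bar c/2$ to $\bar c/4$ in the $j$th term. That term carries the factor $(4jMM'T/\bar c)^j/j!\le(e/64)^j$, and the remainder tends to zero.
\end{proof}

Real data give real solutions, since the iteration preserves reality. With $U$ the identity and $w\equiv1$, Lemmas \ref{kernel} and \ref{CK} give local existence, uniqueness and continuous dependence in strips, in both time directions, for the equations used in this note. For \eqref{muskat} and \eqref{shifted} the same iteration runs along complex rays in $t$. Their solutions are therefore analytic in $(\al,t)$.

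\end{document}
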